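\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{{}_jX_k}

\title{Extinction and exponential limits for multi-type branching processes in an arbitrary varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider branching processes with finitely many types whose offspring distributions depend on time in an arbitrary way. Assuming only that the means are finite, we give a necessary and sufficient condition for the process to die out and for the population (conditioned on survival and normalized by its mean) to have an exponential limit. We also determine the survival probability, within a factor of two, by a variational formula that requires no assumptions. For processes with bounded second moments, we deduce the exact conditions that replace the uniform integrability and positivity assumptions of Dolgopyat, Hebbar, Koralov and Perlman.
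\end{abstract}

\section{Introduction}

Two basic questions about a branching process are whether the population dies out, and how large it is when it has survived for a long time. If the offspring distributions do not change in time, the answers are classical (see \cite{AN}). Under the usual irreducibility and moment assumptions, they can be read off from the leading eigenvalue of the mean matrix. When this eigenvalue equals one, the survival probability is of order $1/n$, and the conditioned population, divided by its mean, is asymptotically exponential.

Here we let the offspring distributions change from one generation to the next. For a single type, the study of extinction and of the exponential limit in this setting was begun by Jagers \cite{Jag} and Agresti \cite{Agr}. Criteria for the exponential limit were found by Bhattacharya and Perlman \cite{BP} and by Kersting \cite{Ker}; see \cite{CP,CJP} for a probabilistic proof and for rates of convergence. Kersting's theorems assume uniform regularity of the second moments. As he observes, his assumption excludes some linear fractional environments in which the exponential limit does hold. Boenkost, Foutel-Rodier and Schertzer \cite{BFS} gave a sufficient condition of Lindeberg type for sequences of nearly critical environments. For surviving single-type processes, Iyer \cite{Iy} recently characterized the possible growth scales without moment assumptions.

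The multi-type case was treated by Dolgopyat, Hebbar, Koralov and Perlman \cite{DHKP} (see also \cite{LPP} for an application to random environments). They assume that every particle has a probability bounded below of leaving no children, and of leaving two or more children of any given type. They also assume bounded second moments and, for the exponential limit, uniformly integrable squares. They ask for the least restrictive conditions under which their two theorems hold. We answer this question by giving criteria that apply to all processes with finitely many types.

Our first result expresses the survival probability, within a factor of two, through the smallest value of a series of variances. It is a version, for arbitrary broods, of the theorem of Lyons \cite{Ly} on percolation on trees, and the proof uses the form of the upper bound found by Marchal \cite{Mar}. One consequence is that the sufficient condition for extinction in \cite{DHKP} needs only their lower bound on the probability of leaving no children.

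Our second and main result characterizes the processes that die out and have the exponential limit, jointly for all types. No second moments are required. The mean matrices may be unbounded or reducible, and a single generation may have a non-negligible effect. As far as we know, the result is new even for a single type.

We then return to processes with bounded second moments. There we show that uniform integrability can be replaced by a tail condition that is both necessary and sufficient. Likewise, when the types have comparable means, positivity of the mean matrices can be replaced by a necessary and sufficient condition on the second moments of the population. Examples show that uniform integrability cannot simply be dropped, and that weak ergodicity is not a substitute for uniform positivity.

The proof in \cite{DHKP} relies on the contraction of cones by positive matrices, which is not available here. Instead, we cut time into a bounded number of blocks. On each block we compare the iterates of the generating functions with those of their linearizations, by a self-improving inequality in the spirit of Khas'minskii's lemma \cite{Kh}.

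The results are stated in Section~\ref{s:main}. The two general theorems are proved in Sections~\ref{s:ext} and~\ref{s:exp}, and Section~\ref{s:bdd} deals with bounded second moments. The appendices contain some elementary inequalities and the examples.

\section{Notation and main results}\label{s:main}

Let $S=\{1,\dots,d\}$ be the set of types. A particle of type $j$ alive at time $k$ is replaced at time $k+1$, independently of everything else, by a brood distributed as a random vector $\X\in\mathbb{Z}_+^d$. The population at time $n$ is $Z_n\in\mathbb{Z}_+^d$, and $Z_0\ne\zero$ is deterministic. We write $\|v\|=\sum_i|v(i)|$, and inequalities between vectors are componentwise. Put
\[
p_n=\PP(Z_n\neq\zero),\qquad q_{k,n}(j)=\PP(Z_n\ne\zero\,|\,Z_k=e_j),\qquad q_{k,\infty}=\lim_{n\to\infty}q_{k,n}.
\]
For $w\in[0,1]^d$ let
\[
h_k(w)(j)=1-\E\prod_{i}(1-w(i))^{\X(i)},\qquad h_{k,n}=h_k\circ\dots\circ h_{n-1},
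\]
so that $q_{k,n}=h_{k,n}(\one)$. The means are denoted by
\[
A_k(j,i)=\E\,\X(i),\quad M_{k,n}=A_k\cdots A_{n-1},\quad m_n=\E Z_n,\quad \Lambda_n=\|m_n\|,\quad \Xi_n=\sum_{k=0}^{n-1}\frac1{\Lambda_k}.
\]

The assumptions of \cite{DHKP} are the following, with constants $\eps_0,K_0>0$ that do not depend on $k,i,j$. \emph{None of them is in force unless we say so.}
\begin{enumerate}
\item $\PP(\X(i)\ge2)\ge\eps_0$.
\item $\PP(\X=\zero)\ge\eps_0$.
\item $\E\|\X\|^2\le K_0$.
\item The family $\|\X\|^2$, $j\in S$, $k\ge0$, is uniformly integrable.
\end{enumerate}
It is proved in \cite{DHKP} that, under Assumptions 1--3, extinction is almost sure if and only if $\Xi_n\to\infty$. If, in addition, Assumption~4 holds and $\Xi_n\to\infty$, then the exponential limit holds if and only if $\Lambda_n\Xi_n\to\infty$. (Their $\Lambda_n$ differs from ours by a bounded factor.)

We begin with extinction. Call $j$ \emph{sterile} at time $k$ if $\X=\zero$ almost surely. A \emph{weighting} is a family of numbers $\theta_k(j,a,i)\ge0$, where $k\ge0$, $i,j\in S$ and $a\in\mathbb{Z}_+^d$, such that
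\[
T_k^j=\sum_i \X(i)\,\theta_k(j,\X,i)
\]
has mean one whenever $j$ is not sterile at time $k$. Put
\[
\sigma_k(j)=\operatorname{Var}T_k^j,\qquad B_k(j,i)=\E\big(\X(i)\,\theta_k(j,\X,i)^2\big),
\]
except that $\sigma_k(j)=\infty$ if $j$ is sterile at time $k$. With the convention $0\cdot\infty=0$, define, for $k\le n\le\infty$,
\[
R^\theta_{k,n}=\sum_{k\le l<n}B_k\cdots B_{l-1}\sigma_l,\qquad R_{k,n}(j)=\inf_\theta R^\theta_{k,n}(j).
\]
To interpret this, start from a particle of type $j$ and weight one at time $k$. A child of type $i$ in a brood $a$ receives the weight of its parent times $\theta_l(j',a,i)$, where $l$ and $j'$ are the generation and the type of the parent. When $R^\theta_{k,n}(j)$ is finite, the total weight is a martingale up to time $n$, and $R^\theta_{k,n}(j)$ is its variance at that time.

\begin{thm}\label{t:ext}
For arbitrary offspring distributions, all $j\in S$, $k\ge0$ and $k\le n\le\infty$,
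\begin{equation}\label{e:cap}
\frac1{1+R_{k,n}(j)}\le q_{k,n}(j)\le\frac2{1+R_{k,n}(j)}.
\end{equation}
In particular, extinction is almost sure if and only if $\sum_{l\ge0}(B_0\cdots B_{l-1}\sigma_l)(j)=\infty$ for every weighting and every $j$ with $Z_0(j)>0$.
\end{thm}

\begin{rem}
Both constants are optimal. The lower bound is attained for a single type with at most one child per particle. For critical binary branching, $R_{0,n}=n$ and $q_{0,n}\sim2/n$. The martingale used in \cite{DHKP} comes from one particular weighting, which does not depend on $a$.
\end{rem}

From now on we assume that the matrices $A_k$ are finite and that $m_n\ne\zero$ for all $n$, so that one can condition on survival and normalize by the mean.

\begin{cor}\label{c:nw}
Under Assumption 2 alone, $m_k(j)\,q_{k,n}(j)\le 2/\big(\eps_0(\Xi_n-\Xi_k)\big)$ for all $j$ and $k<n$. In particular, $\Xi_n\to\infty$ implies almost sure extinction.
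\end{cor}

Only the types in $S_n=\{i:m_n(i)>0\}$ occur at time $n$. We therefore index vectors at time $n$ by $S_n$, and restrict $A_k$ and $h_k$ accordingly. Let $\zeta_n$ have the law of $Z_n$ conditioned on $Z_n\neq\zero$. We say that the process \emph{has the exponential limit} if, for every sequence of non-zero vectors $u_n\ge\zero$,
\begin{equation}\label{e:yag}
\frac{\langle\zeta_n,u_n\rangle}{\E\langle\zeta_n,u_n\rangle}\to\xi\quad\text{in distribution},
\end{equation}
where $\xi$ is exponential with parameter one.

\begin{rem}\label{r:fixed}
In \cite{DHKP}, \eqref{e:yag} is stated for constant sequences $u_n=u$ with positive components. The two formulations agree whenever $m_n(i)\ge c\Lambda_n$ for all $i\in S$ and $n\ge1$, as is the case in \cite{DHKP} and in Theorems~\ref{t:tail} and~\ref{t:mix} below. Indeed, along any subsequence on which $m_n/\Lambda_n\to\bar u$, the statement for constant $u$ gives, by Laplace transforms, $\zeta_n/\E\|\zeta_n\|\to\xi\bar u$. Since $\bar u$ is positive, \eqref{e:yag} follows. If some types are much rarer than others, then \eqref{e:yag} requires that they too obey the limit law. We do not study the weaker property that ignores them, nor normalizations other than the mean.
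\end{rem}

For $w\ge\zero$ put $|w|_n=\langle m_n,w\rangle$, and note that $|M_{k,n}w|_k=|w|_n$. For $w\neq\zero$ define
\begin{equation}\label{e:phi}
\varphi_k(w)=\frac1{|h_k(w)|_k}-\frac1{|w|_{k+1}},\qquad
\Phi_{k,n}(w)=\sum_{l=k}^{n-1}\varphi_l(M_{l+1,n}w),
\end{equation}
whenever the arguments of the functions $\varphi_l$ are at most $\one$. We have $\varphi_k\ge0$, since $h_k(w)\le A_kw$. For $d=1$, $m_k\varphi_k(1-s)$ is the shape function used in \cite{Ker}. The sum $\Phi_{k,n}$ is built from the one-step generating functions and the mean matrices, and involves no compositions of generating functions.

A \emph{scale} is a non-decreasing sequence $t_n\ge0$ with $t_n\to\infty$. A sequence $w_n\ge\zero$ is \emph{admissible} if $t_n|w_n|_n$ is bounded away from zero and infinity for large $n$. Consider the following conditions.
\begin{enumerate}
\item[E1.] $t_n\min_{i\in S_n}m_n(i)\to\infty$.
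\item[E2.] $\Phi_{0,n}(w_n)/t_n\to1$ for every admissible sequence.
\item[E3.] $\varphi_{n-1}(\one)=t_n-t_{n-1}+o(t_n)$.
\item[E4.] For each $\eta\in(0,1)$ there is $c>0$ such that, for all large $n$, we have $1+R_{k,n}(j)\ge c\,t_nm_k(j)$ whenever $t_k\le(1-\eta)t_n$ and $j\in S_k$.
\end{enumerate}
We will see that, under E1, $\Phi_{0,n}(w_n)$ is defined for large $n$. The next theorem is our main result.

\begin{thm}\label{t:main}
For any $d$-type process with finite, non-zero means $m_n$, the following are equivalent.

(a) Extinction is almost sure and the process has the exponential limit.

(b) $p_n\to0$, and E1 and E2 hold with $t_n=1/p_n$.

(c) E1--E4 hold for some scale $t_n$.

\noindent Every scale as in (c) satisfies $p_nt_n\to1$. If $t_n/t_{n-1}\to1$, then E3 may be omitted from (c).
\end{thm}

\begin{rem}
Condition E1 corresponds to the condition $\Lambda_n\Xi_n\to\infty$ of \cite{DHKP}. For a critical single-type process with constant rates, E2 says that $n\varphi_0(x/t_n)\sim t_n$ locally uniformly in $x>0$. This is a slow variation condition of the kind found by Slack \cite{Sl}. Conditions E3 and E4 are needed only to identify $t_n$ with $1/p_n$. Example~\ref{x:e4} shows that E1--E3 alone do not even imply extinction.
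\end{rem}

When no single generation matters, E2 takes the form of the Lindeberg--Feller conditions. Let
\[
Q(a,w)=\frac12\Big(\langle a,w\rangle^2-\sum_ia_iw(i)^2\Big),\qquad
Y^j_{k,n}=\langle\X,M_{k+1,n}w_n\rangle,\qquad Q^j_{k,n}=Q(\X,M_{k+1,n}w_n).
\]
Below, $\sum_{k,j}$ means the sum over $0\le k<n$ and $j\in S_k$.

\begin{prop}\label{p:lf}
Suppose that E1 holds and $t_n/t_{n-1}\to1$. Then E2 holds if and only if, for every admissible sequence,
\begin{equation}\label{e:lf}
t_n\sum_{k,j}m_k(j)\,\E(Y^j_{k,n};Y^j_{k,n}>1)\to0
\quad\text{and}\quad
\sum_{k,j}m_k(j)\,\E(Q^j_{k,n};Y^j_{k,n}\le1)\sim t_n|w_n|_n^2 .
\end{equation}
\end{prop}

The last two theorems concern the setting of \cite{DHKP}. The first removes Assumption~2 and finds the exact substitute for Assumption~4. We write $\asymp$ when the ratio of two sequences is bounded above and below by positive constants.

\begin{thm}\label{t:tail}
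Under Assumptions 1 and 3, $p_n\asymp1/\Xi_n$. If, in addition, $\Xi_n\to\infty$, then the process has the exponential limit if and only if
\begin{equation}\label{e:tail}
\lim_{n\to\infty}\ \Xi_n\sum_{k=0}^{n-1}\Lambda_k\,\PP\big(\|\X\|>\eps\Lambda_k\Xi_n\big)=0\qquad\text{for all }\eps>0,\ j\in S.
\end{equation}
\end{thm}

The second replaces Assumption~1 by one of its consequences, which involves no mixing between the types:
\begin{enumerate}
\item[1$^*$.] $m_{k+1}(i)\ge\eps_0\Lambda_k$ for all $k\ge0$ and $i\in S$.
\end{enumerate}
Put $\kappa_n(i,i')=\E\big(Z_n(i)Z_n(i')\big)/\big(m_n(i)m_n(i')\big)$.

\begin{thm}\label{t:mix}
Under Assumptions 1$^*$, 2 and 3, $p_n\asymp1/\Xi_n$. If, in addition, Assumption 4 holds and $\Xi_n\to\infty$, then the process has the exponential limit if and only if
\[
\Lambda_n\Xi_n\to\infty\qquad\text{and}\qquad \kappa_n(i,i')\sim\kappa_n(1,1)\ \text{ for all }i,i'\in S.
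\]
In that case $p_n\sim2/\kappa_n(1,1)$.
\end{thm}

\section{Survival and extinction}\label{s:ext}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
For $R\in[0,\infty]^d$ and $a\in\mathbb{Z}_+^d$ put
\[
\beta_R(a)=\sum_{i:\,a_i>0}\frac{a_i}{R(i)}\in[0,\infty],\qquad \gamma_R(a)=\frac{\beta_R(a)}{1+\beta_R(a)}\in[0,1].
\]
We use the following lemma, whose proof is given afterwards.

\begin{lem}\label{l:min}
The minimum of $1+\sigma_k(j)+(B_kR)(j)$ over the choices of $\theta_k(j,\cdot,\cdot)$ is attained, and equals $1/\E\gamma_R(\X)$.
\end{lem}

(PART I) Let $n<\infty$. We have $R^\theta_{n,n}=\zero$ and $R^\theta_{k,n}=\sigma_k+B_kR^\theta_{k+1,n}$. By backward induction on $k$, a single weighting minimizes all the components, and
\begin{equation}\label{e:rec}
c_{k,n}(j):=\frac1{1+R_{k,n}(j)}=\E\gamma_{R_{k+1,n}}(\X).
\end{equation}
Let $f(c)=1-e^{-2c/(1-c)}$, with $f(1)=1$. Since $f''(c)=-4c(1-c)^{-4}e^{-2c/(1-c)}$, the function $f$ is concave on $[0,1]$. As $f(0)=0$ and $f'(0)=2$, we get $f(c)\le2c$. It is thus enough to prove that $c_{k,n}(j)\le q_{k,n}(j)\le f(c_{k,n}(j))$.

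This holds for $k=n$. Suppose it holds for $k+1$, and write $R=R_{k+1,n}$. The hypothesis reads
\[
e^{-2/R(i)}\le1-q_{k+1,n}(i)\le\big(1+1/R(i)\big)^{-1}.
\]
Multiplying over the children in a brood $a$, we find that $\prod_i(1-q_{k+1,n}(i))^{a_i}$ lies between $e^{-2\beta_R(a)}$ and $(1+\beta_R(a))^{-1}$. Hence
\[
\gamma_R(a)\le1-\prod_i(1-q_{k+1,n}(i))^{a_i}\le f(\gamma_R(a)).
\]
Put $a=\X$ and take expectations. By \eqref{e:rec} and Jensen's inequality, the claim holds for $k$.

(PART II) As $n\to\infty$, $R_{k,n}$ increases to some $\bar R_k\le R_{k,\infty}$, and it remains to prove that $\bar R_k=R_{k,\infty}$. By bounded convergence in \eqref{e:rec}, $1/(1+\bar R_k(j))=\E\gamma_{\bar R_{k+1}}(\X)$. Lemma~\ref{l:min} therefore provides a weighting with $\bar R_k=\sigma_k+B_k\bar R_{k+1}$ for all $k$. Iterating gives $R^\theta_{k,n}\le\bar R_k$ for all finite $n$, so $R_{k,\infty}\le\bar R_k$.
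\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:min}]
If $j$ is sterile, both quantities are infinite. Otherwise, dropping the indices $j$ and $k$, we have to minimize
\[
\E\Big(T^2+\sum_iX(i)\theta(X,i)^2R(i)\Big)\quad\text{subject to }\E T=1.
\]
Fix a brood $a\ne\zero$ and the value of $T$ on it. By the Cauchy--Schwarz inequality, the least value of the sum over $i$ is $T^2/\beta_R(a)$, where $0/0=0$. It is attained by taking $\theta(a,i)$ proportional to $1/R(i)$. (If some children have $R(i)=0$, we give them all the weight. If $\beta_R(a)=0$, the choice is irrelevant.) It remains to minimize $\E(T^2/\gamma_R(X))$. This is always infinite if $\E\gamma_R(X)=0$. Otherwise it is at least $1/\E\gamma_R(X)$, again by Cauchy--Schwarz, with equality for $T=\gamma_R(X)/\E\gamma_R(X)$. This $T$ vanishes on the empty brood, as it must.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nw}]
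Take a weighting with $R^\theta_{k,n}(j)<\infty$, and start from one particle of type $j$ at time $k$. At a time $l\in[k,n)$, the expected sum of the squared weights of the particles of type $i$ is $(B_k\cdots B_{l-1})(j,i)$. Since the series is finite, no sterile particle receives positive weight before time $n$, so the expected total weight stays equal to one. The Cauchy--Schwarz inequality gives
\[
1\le(B_k\cdots B_{l-1}\one)(j)\cdot(M_{k,l}\one)(j).
\]
Also $m_k(j)(M_{k,l}\one)(j)\le\Lambda_l$, and $\sigma_l(i)\ge\PP(T^i_l=0)\ge\eps_0$ for every $i$. Hence $R_{k,n}(j)\ge\eps_0m_k(j)(\Xi_n-\Xi_k)$, and we apply \eqref{e:cap}. (This is the argument behind the Nash-Williams inequality; see \cite{LP}.)
\end{proof}

\section{The process conditioned on survival}\label{s:exp}

Along with $\Phi_{k,n}$, we consider the corresponding sum over the non-linear iterates. It telescopes, as in \cite{Ker,DHKP}:
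\begin{equation}\label{e:N}
N_{k,n}(w)=\sum_{l=k}^{n-1}\varphi_l(h_{l+1,n}(w))=\frac1{|h_{k,n}(w)|_k}-\frac1{|w|_n}.
\end{equation}
We have $\Phi_{k,k+1}=N_{k,k+1}=\varphi_k$ and, for $k\le l\le n$,
\begin{equation}\label{e:coc}
\Phi_{k,n}(w)=\Phi_{k,l}(M_{l,n}w)+\Phi_{l,n}(w),\qquad N_{k,n}(w)=N_{k,l}(h_{l,n}(w))+N_{l,n}(w).
\end{equation}
Let $\mu_n=\min\{m_l(i):l\le n,\ i\in S_l\}$. If $k\le l\le n$ and $|w|_l\le\mu_n$, then $M_{k,l}w\le\one$. Since $t_n$ increases to infinity, E1 implies $t_n\mu_n\to\infty$. Thus, for large $n$, all the sums above are defined for vectors whose norm is of order $1/t_n$.

We will also use
\[
G(a,w)=\langle a,w\rangle-1+\prod_i(1-w(i))^{a_i},
\]
\[
\psi_k(w)=|w|_{k+1}-|h_k(w)|_k=\sum_jm_k(j)\,\E G(\X,w),\qquad L_{k,n}(w)=\sum_{l=k}^{n-1}\psi_l(M_{l+1,n}w).
\]
The properties of $G$ and $\psi_k$ that we need are collected in Lemma~\ref{l:G}. Note that
\begin{equation}\label{e:phipsi}
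\varphi_k(w)=\frac{\psi_k(w)}{r(r-\psi_k(w))},\qquad\text{where } r=|w|_{k+1}.
\end{equation}

Given a scale, call $F\in\{\Phi,N\}$ \emph{flat} if $F_{0,n}(w_n)/t_n\to1$ for every admissible sequence. Thus E2 says that $\Phi$ is flat. Theorem~\ref{t:main} will be deduced from the following statement.

\begin{thm}\label{t:flat}
Under E1, $\Phi$ is flat if and only if $N$ is flat.
\end{thm}

\begin{proof}
We need two lemmas, which are proved at the end of the section. The first extends flatness to all time intervals.

\begin{lem}\label{l:block}
Suppose that E1 holds and $F\in\{\Phi,N\}$ is flat. Then, for each $K\ge1$,
\[
F_{k,l}(w)=t_l-t_k+o(t_n)\quad\text{as }n\to\infty,
\]
uniformly in $0\le k\le l\le n$ and in $w\ge\zero$ with $1/K\le t_n|w|_l\le K$.
\end{lem}

The second says that $\Phi$ and $N$ are close on an interval where either of them is uniformly small.

\begin{lem}\label{l:comp}
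Let $k<n$, $0<r\le\mu_n/d$ and $0<\delta\le1/(4d^2)$. Let $F\in\{\Phi,N\}$, and suppose that $F_{k,l}(w)\le\delta/r$ whenever $k<l\le n$, $w\ge\zero$ and $|w|_l=r$. Then, for $w\ge\zero$ with $|w|_n=r$,
\[
|\Phi_{k,n}(w)-N_{k,n}(w)|\le12d^2\delta\,F_{k,n}(w).
\]
\end{lem}

Suppose that $F\in\{\Phi,N\}$ is flat, and let $F'$ be the other of the two. Take $w_n$ with $1/K\le t_n|w_n|_n\le K$, and put $K'=K+2$. Choose $\eta>0$ so small that $\eps:=24d^2K'\eta\le1/2$.

Divide $[0,n]$ into blocks $[k_i,k_{i+1}]$ as follows. Set $k_0=0$. If $k_i<n$, let $k_{i+1}$ be the larger of $k_i+1$ and $\max\{l\le n:t_l-t_{k_i}\le\eta t_n\}$. Each block $[k,l]$ either is a single step or satisfies $t_l-t_k\le\eta t_n$. Over two consecutive blocks, $t$ increases by more than $\eta t_n$, so there are at most $2/\eta+2$ blocks.

We claim that, uniformly over the blocks $[k,l]$ and over $w$ with $1/K'\le t_n|w|_l\le K'$,
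\begin{equation}\label{e:onblock}
|F'_{k,l}(w)-(t_l-t_k)|\le\eps(t_l-t_k)+o(t_n).
\end{equation}
On a single step $F'=F$, and this follows from Lemma~\ref{l:block}. On any other block, put $r=|w|_l$. For large $n$, Lemma~\ref{l:block} gives $F_{k,l'}(w')\le2\eta t_n\le2\eta K'/r$ whenever $k<l'\le l$ and $|w'|_{l'}=r$. Hence Lemma~\ref{l:comp} applies on $[k,l]$ with $\delta=2\eta K'$. Together with Lemma~\ref{l:block}, it yields \eqref{e:onblock}.

By \eqref{e:coc}, $F'_{0,n}(w_n)$ is the sum over the blocks of $F'_{k,l}(w^{(l)})$, where $w^{(l)}=M_{l,n}w_n$ if $F'=\Phi$, and $w^{(l)}=h_{l,n}(w_n)$ if $F'=N$. We check that \eqref{e:onblock} applies to these vectors. In the first case, $|w^{(l)}|_l=|w_n|_n$. In the second case,
\[
1/|w^{(l)}|_l=1/|w_n|_n+N_{l,n}(w_n).
\]
Going through the blocks from right to left, we see inductively from \eqref{e:onblock} that $0\le N_{l,n}(w_n)\le2t_n$ for large $n$, and so $1/K'\le t_n|w^{(l)}|_l\le K'$.

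Summing \eqref{e:onblock} over the boundedly many blocks, we obtain $|F'_{0,n}(w_n)-t_n|\le\eps t_n+o(t_n)$. Since $\eps$ can be made arbitrarily small, $F'$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let
\[
\Psi_n(w)=1-\E\prod_i(1-w(i))^{Z_n(i)}=1-\prod_j\big(1-h_{0,n}(w)(j)\big)^{Z_0(j)}.
\]
With $\rho=|h_{0,n}(w)|_0$, we have $\rho/(1+\rho)\le1-e^{-\rho}\le\Psi_n(w)\le\rho$. Therefore
\begin{equation}\label{e:Psi}
0\le\frac1{\Psi_n(w)}-\frac1{|w|_n}-N_{0,n}(w)\le1 .
\end{equation}
Put $\rho_{k,n}=|q_{k,n}|_k$. Taking $w=\one$ and using \eqref{e:N}, we get
\begin{equation}\label{e:rho}
\frac1{\rho_{0,n}}=\frac1{\rho_{k,n}}+N_{0,k}(q_{k,n}),\qquad 0\le\frac1{p_n}-\frac1{\rho_{0,n}}\le1,\qquad \rho_{k,n}\ge p_n .
\end{equation}
By Theorem~\ref{t:ext}, E4 is equivalent to
\begin{equation}\label{e:E4}
\limsup_{n\to\infty}\ \max\{t_n\rho_{k,n}:t_k\le(1-\eta)t_n\}<\infty\qquad\text{for each }\eta\in(0,1).
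\end{equation}

\emph{(a) is equivalent to (b).} Let $t_n=1/p_n\to\infty$, so that $\E\zeta_n=t_nm_n$. The exponential limit implies E1. Indeed, if $t_nm_n(i_n)\le K$ along a subsequence, with $i_n\in S_n$, then $\zeta_n(i_n)/\E\zeta_n(i_n)$ takes no values in $(0,1/K)$, contrary to \eqref{e:yag}. We may therefore assume E1.

Let $w_n$ be admissible and $x_n=t_n|w_n|_n$. By E1, $\max_iw_n(i)\to0$. Define $u_n$ by $w_n(i)=1-e^{-u_n(i)}$. Then
\[
\E\langle\zeta_n,u_n\rangle=x_n+o(1),\qquad t_n\Psi_n(w_n)=1-\E e^{-\langle\zeta_n,u_n\rangle}.
\]
Every admissible sequence $u_n$ arises in this way. By the continuity theorem for Laplace transforms, the exponential limit is thus equivalent to
\[
t_n\Psi_n(w_n)=\frac{x_n}{1+x_n}+o(1)\quad\text{for every admissible sequence}.
\]
This can be written as $1/\Psi_n(w_n)=1/|w_n|_n+t_n+o(t_n)$. By \eqref{e:Psi}, it says that $N$ is flat, which is equivalent to E2 by Theorem~\ref{t:flat}.

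\emph{(b) implies (c).} Keep $t_n=1/p_n$. Then $N$ is flat. We claim that, uniformly in $k\le n$,
\begin{equation}\label{e:rhoasy}
1/\rho_{k,n}=t_n-t_k+o(t_n).
\end{equation}
Fix $K\ge1$. If $t_n\rho_{k,n}\le K$, the claim follows from \eqref{e:rho} and Lemma~\ref{l:block}. Otherwise, let $w\le q_{k,n}$ be the multiple of $q_{k,n}$ with $t_n|w|_k=K$. Since $h_{0,k}$ is monotone,
\[
t_n-1\le\frac1{\rho_{0,n}}\le\frac1{|h_{0,k}(w)|_0}=\frac{t_n}K+t_k+o(t_n).
\]
Thus both $t_n-t_k$ and $1/\rho_{k,n}$ lie between $0$ and $t_n/K+o(t_n)$. As $K$ is arbitrary, \eqref{e:rhoasy} follows.

Now \eqref{e:rhoasy} implies \eqref{e:E4}. It also implies E3, because $1/\rho_{n-1,n}=\varphi_{n-1}(\one)+1/\Lambda_n$, and $1/\Lambda_n=o(t_n)$ by E1.

\emph{(c) implies (b).} It is enough to prove that $p_nt_n\to1$. By Theorem~\ref{t:flat}, $N$ is flat. Apply \eqref{e:Psi} with $t_n|w|_n=K$, use $p_n\ge\Psi_n(w)$, and let $K\to\infty$. This gives $\limsup 1/(p_nt_n)\le1$. In particular, for large $n$,
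\begin{equation}\label{e:low}
\rho_{k,l}\ge p_l\ge p_n\ge1/(2t_n)\qquad\text{for all }k\le l\le n.
\end{equation}
For the opposite bound, fix $\eta\in(0,1/2)$, and let $k<n$ be the largest index with $t_k\le(1-\eta)t_n$. Note that $k\to\infty$ as $n\to\infty$.

(CASE I) $t_{k+1}-t_k<\eta t_n$. Then $t_k>(1-2\eta)t_n$. By \eqref{e:E4} and \eqref{e:low}, Lemma~\ref{l:block} applies to $q_{k,n}$. So \eqref{e:rho} gives $1/p_n\ge N_{0,k}(q_{k,n})=t_k+o(t_n)$.

(CASE II) $t_{k+1}-t_k\ge\eta t_n$. By E1 and E3, $1/\rho_{k,k+1}=t_{k+1}-t_k+o(t_n)$. Together with \eqref{e:low}, this shows that Lemma~\ref{l:block} applies to $q_{k,k+1}$. Hence
\[
\frac1{p_n}\ge\frac1{p_{k+1}}\ge\frac1{\rho_{k,k+1}}+N_{0,k}(q_{k,k+1})=t_{k+1}+o(t_n).
\]
In both cases $1/p_n\ge(1-2\eta)t_n+o(t_n)$, and so $p_nt_n\to1$. Finally, if $t_n/t_{n-1}\to1$, then Case~II does not occur for large $n$, and E3 is not used.
\end{proof}

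\begin{proof}[Proof of Proposition~\ref{p:lf}]
Put $\tilde\Phi_{k,n}(w)=L_{k,n}(w)/|w|_n^2$, and define flatness for $\tilde\Phi$ as before. The proof of Lemma~\ref{l:block} below covers $\tilde\Phi$ as well. We have $\max_{k<n}(t_{k+1}-t_k)=o(t_n)$ and $\tilde\Phi_{k,k+1}\le\Phi_{k,k+1}$. Hence, if either $\Phi$ or $\tilde\Phi$ is flat, then $\max_{k<n}\psi_k(M_{k+1,n}w_n)=o(|w_n|_n)$ for admissible $w_n$. By \eqref{e:phipsi}, the other is then flat too. So E2 is equivalent to
\begin{equation}\label{e:Lflat}
L_{0,n}(w_n)\sim t_n|w_n|_n^2\quad\text{for every admissible sequence.}
\end{equation}

By Lemma~\ref{l:G}, $4G(a,w/2)-G(a,w)$ is non-negative and is at least $\langle a,w\rangle-4$. Thus
\begin{equation}\label{e:half}
4L_{0,n}(w_n/2)-L_{0,n}(w_n)\ge\frac12\sum_{k,j}m_k(j)\,\E(Y^j_{k,n};Y^j_{k,n}>8).
\end{equation}
Under \eqref{e:Lflat}, the left side is $o(1/t_n)$. Applying this to $8w_n$ gives the first condition in \eqref{e:lf}.

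Now suppose that the first condition holds for all admissible sequences. By scaling, it holds with any $\eps\in(0,1)$ in place of the threshold $1$. We have $G\le Y$ always, and $Q\le Y$ when $Y\le1$. So the broods with $Y^j_{k,n}>\eps$ contribute $o(1/t_n)$ both to $L_{0,n}(w_n)$ and to the second sum in \eqref{e:lf}. For the other broods, $(1-\eps)Q\le G\le Q$. Letting $\eps\to0$, we see that \eqref{e:Lflat} is equivalent to the second condition.
\end{proof}

We now prove the two lemmas used above.

\begin{proof}[Proof of Lemma~\ref{l:block}]
We allow $F\in\{\Phi,N,\tilde\Phi\}$, and use two properties of the function $|w|_lF_{0,l}(w)$.

First, it is non-decreasing along rays. Indeed, $s\mapsto|h_{k,l}(sw)|_k$ is concave and vanishes at zero, so $|sw|_l/|h_{k,l}(sw)|_k$ is non-decreasing in $s$. This settles the case of $N$ by \eqref{e:N}, and the cases of $\Phi$ and $\tilde\Phi$ term by term. Second, for fixed $l$, it tends to zero as $w\to\zero$, because $\psi_k(w)=o(|w|_{k+1})$ by Lemma~\ref{l:G}.

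Suppose that the lemma fails for $k=0$ along a sequence of triples $(n,l,w)$ with $n\to\infty$. Passing to a subsequence, we may assume that one of the following holds.

1. The index $l$ is constant. Then $t_l=o(t_n)$, and $F_{0,l}(w)=o(t_n)$ by the second property.

2. The index $l$ is strictly increasing and $t_l/t_n$ is bounded away from zero. Then the vectors $w$ form part of an admissible sequence indexed by $l$, so $F_{0,l}(w)=t_l+o(t_n)$.

3. The index $l$ is strictly increasing and $t_l/t_n\to0$. Fix $\eps>0$, and let $w'$ be the multiple of $w$ with $t_l|w'|_l=\eps$. Eventually $w'\ge w$, and so
\[
|w|_lF_{0,l}(w)\le|w'|_lF_{0,l}(w')\to\eps .
\]
Since $\eps$ is arbitrary, $F_{0,l}(w)=o(t_n)$.

As $t_0=o(t_n)$, each case gives a contradiction. This proves the lemma for $k=0$.

For general $k$, \eqref{e:coc} and its analogue for $\tilde\Phi$ give $F_{k,l}(w)=F_{0,l}(w)-F_{0,k}(\hat w)$, where $\hat w=M_{k,l}w$ or $\hat w=h_{k,l}(w)$. In the first case $|\hat w|_k=|w|_l$. In the second case, for large $n$,
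\[
t_n/K\le1/|\hat w|_k\le1/|w|_l+N_{0,l}(w)\le(K+2)t_n.
\]
So the case $k=0$, with $K+2$ in place of $K$, applies to both terms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
Let $L^*$ be the supremum of $L_{k,n'}(w)$ over $k<n'\le n$ and $w\ge\zero$ with $|w|_{n'}=r$. It is finite, being at most $(n-k)r$. Fix such $n'$ and $w$, and put
\[
x_l=M_{l,n'}w,\qquad y_l=h_{l,n'}(w),\qquad z_l=A_ly_{l+1}-y_l\ge\zero,
\]
\[
L=L_{k,n'}(w),\qquad D=\sum_{l=k}^{n'-1}\psi_l(y_{l+1})=\sum_{l=k}^{n'-1}|z_l|_l=r-|y_k|_k .
\]
Since $x_l-y_l=A_l(x_{l+1}-y_{l+1})+z_l$, we have
\[
x_l-y_l=\sum_{s=l}^{n'-1}M_{l,s}z_s\ge\zero.
\]
By Lemma~\ref{l:G}, the gradient of $\psi_l$ is non-negative and non-decreasing. Therefore
\begin{equation}\label{e:LD}
0\le L-D\le\sum_{l=k}^{n'-1}\langle\nabla\psi_l(x_{l+1}),x_{l+1}-y_{l+1}\rangle
=\sum_{s=k+1}^{n'-1}\ \sum_{l=k}^{s-1}\langle\nabla\psi_l(M_{l+1,s}x_s),M_{l+1,s}z_s\rangle .
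\end{equation}

The point of the proof is that $x_s$ and $z_s$ can be dominated by multiples of the same vector. Define $b_s(i)=r/m_s(i)$ for $i\in S_s$, and let $d_s\le d$ be the cardinality of $S_s$. Then
\[
x_s\le b_s,\qquad z_s\le\frac{|z_s|_s}r\,b_s,\qquad |b_s|_s=d_sr\le\mu_n .
\]
Using Lemma~\ref{l:G}(a) and (b), we bound the inner sum in \eqref{e:LD} by
\[
\frac{|z_s|_s}r\sum_{l=k}^{s-1}\langle\nabla\psi_l(M_{l+1,s}b_s),M_{l+1,s}b_s\rangle
\le\frac{2|z_s|_s}rL_{k,s}(b_s)\le\frac{2d_s^2|z_s|_s}rL_{k,s}(b_s/d_s)\le\frac{2d^2L^*}r|z_s|_s .
\]
Summing over $s$, we obtain
\begin{equation}\label{e:self}
D\le L\le D\Big(1+\frac{2d^2L^*}r\Big).
\end{equation}

By \eqref{e:N} and \eqref{e:phipsi},
\begin{equation}\label{e:two}
N_{k,n'}(w)=\frac D{r(r-D)},\qquad \Phi_{k,n'}(w)=\sum_{l=k}^{n'-1}\frac{\psi_l(x_{l+1})}{r(r-\psi_l(x_{l+1}))}.
\end{equation}
Both are at least $D/r^2$, so the hypothesis gives $D\le\delta r$ for either choice of $F$. Taking the supremum in \eqref{e:self}, we get $L^*\le\delta r+L^*/2$, that is, $L^*\le2\delta r$. Now \eqref{e:self} shows that both quantities in \eqref{e:two} lie between $D/r^2$ and
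\[
\frac{1+4d^2\delta}{1-2\delta}\cdot\frac D{r^2}\le(1+12d^2\delta)\frac D{r^2}.
\]
Taking $n'=n$ completes the proof.
\end{proof}

\section{Branching processes with bounded second moments}\label{s:bdd}

In this section we assume either Assumptions 1 and 3, or Assumptions 1$^*$, 2 and 3. The letters $c$ and $C$ denote positive constants. In both cases
\[
\eps_0\Lambda_k\le m_{k+1}(i)\le\Lambda_{k+1}\le\sqrt{K_0}\,\Lambda_k.
\]
Since $G\le Q$, it follows that
\begin{equation}\label{e:up}
\max_iw(i)\le C|w|_{k+1}/\Lambda_k,\qquad \psi_k(w)\le\sum_jm_k(j)\,\E Q(\X,w)\le C|w|_{k+1}^2/\Lambda_k .
\end{equation}
By \eqref{e:phipsi}, $\varphi_k(w)\le C/\Lambda_k$ whenever $|w|_{k+1}\le c\Lambda_k$. As $1/\Xi_n\le\Lambda_k$ for $k<n$, we may apply \eqref{e:Psi} to a vector with $|w|_n=c/\Xi_n$ and obtain $1/p_n\le C\Xi_n$.

In the other direction,
\begin{equation}\label{e:down}
1/\rho_{k,n}\ge c(\Xi_n-\Xi_k).
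\end{equation}
Under Assumption~2, this follows from Corollary~\ref{c:nw}. Under Assumption~1, Lemma~\ref{l:G}(c) gives
\[
\psi_l(w)\ge\eps_0\Lambda_l\max_iw(i)^2\ge c|w|_{l+1}^2/\Lambda_l.
\]
Hence $\varphi_l\ge c/\Lambda_l$, and \eqref{e:down} follows from \eqref{e:N}. This proves that $p_n\asymp1/\Xi_n$ in both theorems.

From now on $\Xi_n\to\infty$, and admissibility refers to the scale $\Xi_n$.

\begin{lem}\label{l:bdd}
The process has the exponential limit if and only if $\Lambda_n\Xi_n\to\infty$ and there are numbers $s_n$ such that
\begin{equation}\label{e:sn}
L_{0,n}(w_n)/|w_n|_n^2=s_n+o(\Xi_n)\quad\text{for every admissible sequence.}
\end{equation}
In that case $p_ns_n\to1$.
\end{lem}

\begin{proof}
For a scale $t_n\asymp\Xi_n$, E1 is equivalent to $\Lambda_n\Xi_n\to\infty$. By Theorem~\ref{t:main} this condition is necessary, so we assume it. Then $\Xi_n\min_{k\le n}\Lambda_k\to\infty$. By \eqref{e:up} and \eqref{e:phipsi}, for admissible $w_n$ and large $n$,
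\begin{equation}\label{e:PhiL}
\Phi_{0,n}(w_n)=\frac{L_{0,n}(w_n)}{|w_n|_n^2}+o(\Xi_n),\qquad 0\le\varphi_k(M_{k+1,n}w_n)\le\frac C{\Lambda_k}\quad(k<n).
\end{equation}
Thus Theorem~\ref{t:main}(b) shows that the exponential limit implies \eqref{e:sn} with $s_n=1/p_n$.

Conversely, assume \eqref{e:sn}. Fix an admissible sequence $w_n$. Changing $s_n$ by $o(\Xi_n)$, we may suppose that $s_n=\Phi_{0,n}(w_n)$ for large $n$ and that $0\le s_n\le C\Xi_n$ for all $n$.

For a lower bound on $s_n$, take $K$ so large that $\rho_{0,n}\le K/(2\Xi_n)$, and take $w$ with $|w|_n=r=K/\Xi_n$. Since $\psi_l$ is monotone, $L_{0,n}(w)\ge r-|h_{0,n}(w)|_0\ge r/2$. Hence $s_n\ge c\,\Xi_n$ for large $n$.

Next, $\Phi_{0,k}(M_{k,n}w_n)=s_k+o(\Xi_n)$ uniformly in $k\le n$. To see this, fix $\eta>0$. For $\Xi_k\ge\eta\Xi_n$ the relation follows from \eqref{e:sn} and \eqref{e:PhiL}, while for $\Xi_k<\eta\Xi_n$ both terms lie in $[0,C\eta\Xi_n]$. By \eqref{e:coc} and \eqref{e:PhiL}, we deduce that, uniformly in $k\le n$,
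\[
-o(\Xi_n)\le s_n-s_k\le C(\Xi_n-\Xi_k)+o(\Xi_n).
\]
So $t_n=\max_{k\le n}s_k$ is a scale with $t_n\sim s_n\asymp\Xi_n$ and $t_n-t_k\le C(\Xi_n-\Xi_k)+o(\Xi_n)$. It satisfies E1, E2 and $t_n/t_{n-1}\to1$. If $t_k\le(1-\eta)t_n$ and $n$ is large, then $\Xi_n-\Xi_k\ge c\eta\,\Xi_n$, so \eqref{e:down} gives \eqref{e:E4}. Theorem~\ref{t:main} now applies.
\end{proof}

For the two remaining proofs, write $U=\|\X\|/(\Lambda_k\Xi_n)$, and define the quadratic form
\[
V_n(w)=\sum_{k,j}m_k(j)\,\E\big(Q(\X,M_{k+1,n}w);\,U\le1\big).
\]
We claim that if $\Lambda_n\Xi_n\to\infty$ and \eqref{e:tail} holds, then
\begin{equation}\label{e:LV}
L_{0,n}(w_n)=V_n(w_n)+o(1/\Xi_n)\quad\text{for every admissible sequence.}
\end{equation}
Indeed, $Y^j_{k,n}\le CU$ by \eqref{e:up}. So, by Lemma~\ref{l:G}(c), the contributions of a brood to $L_{0,n}$ and to $V_n$ differ by at most
\[
C\min(U^3,U)\le C\big(\eps U^2+\eps^{-1}\chi_{\{U>\eps\}}\big)
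\]
for any $\eps\in(0,1)$. Since $\sum_{k,j}m_k(j)\E U^2\le K_0/\Xi_n$, the claim follows.

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Suppose that the process has the exponential limit. By Lemma~\ref{l:bdd}, the left side of \eqref{e:half} is $o(1/\Xi_n)$, and hence so is $\sum_{k,j}m_k(j)\PP(Y^j_{k,n}>8)$. Take $w_n=x\one/(\Lambda_n\Xi_n)$ with $x>0$. All entries of the matrices $A_l$ lie in $[\eps_0,\sqrt{K_0}]$, so the components of $M_{k+1,n}w_n$ are comparable with each other. Each of them is therefore at least $cx/(\Lambda_k\Xi_n)$, and $Y^j_{k,n}\ge cxU$. Also $m_k(j)\ge c\Lambda_k$ for $k\ge1$. Choosing $x$ large gives \eqref{e:tail}; the term with $k=0$ tends to zero by Chebyshev's inequality.

Conversely, assume \eqref{e:tail}. We have $\Lambda_{n-1}\Xi_n\ge1$. If $\Lambda_{n-1}\Xi_n\le K$ along a subsequence, then for $\eps=1/K$ the term $k=n-1$ contributes at least $\eps_0$ to \eqref{e:tail}. Hence $\Lambda_n\Xi_n\to\infty$, and \eqref{e:LV} holds.

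We now use part (d) of the Perron--Frobenius type proposition in \cite[Section~2]{DHKP}. It states that, under Assumptions 1 and 3, there are positive vectors $v_k$ with the following property: for each $\delta>0$ there is $k'$ such that
\[
(1-\delta)v_k\le\frac{M_{k,n}w}{\|M_{k,n}w\|}\le(1+\delta)v_k
\]
whenever $n-k\ge k'$ and $w\ge\zero$ is non-zero. For such $k$ and $n$, the vector $M_{k,n}w/|w|_n$ equals $v_k/|v_k|_k$ up to a factor $1+O(\delta)$ in each component.

The form $Q(a,\cdot)$ has non-negative coefficients. Hence the terms of $V_n(w)/|w|_n^2$ with $k<n-k'$ are independent of $w$ up to a factor $1+O(\delta)$. By \eqref{e:up}, their sum is $O(\Xi_n)$, and the other terms add up to $o(\Xi_n)$. Since $\delta$ is arbitrary, \eqref{e:sn} holds with $s_n=V_n(\one)/\Lambda_n^2$, and Lemma~\ref{l:bdd} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
By Lemma~\ref{l:bdd}, we may assume that $\Lambda_n\Xi_n\to\infty$. Then $\Xi_n\min_{k\le n}\Lambda_k\to\infty$, and Assumption~4 gives
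\[
\sum_{k<n}\Lambda_k\,\E(U^2;U>\eps)=o(1/\Xi_n)\qquad\text{for all }\eps>0,\ j\in S.
\]
Thus \eqref{e:tail} holds, and \eqref{e:LV} remains true if the restriction $U\le1$ is removed from $V_n$. Sorting the pairs of distinct particles at time $n$ by their last common ancestor, if there is one, we get
\[
\E Q(Z_n,w)=Q(Z_0,M_{0,n}w)+\sum_{k,j}m_k(j)\,\E Q(\X,M_{k+1,n}w).
\]
Here $Q(Z_0,M_{0,n}w)\le|w|_n^2$. Also $\sum_im_n(i)w(i)^2\le C|w|_n^2/\Lambda_n$. Therefore, for admissible $w_n$,
\[
\frac{L_{0,n}(w_n)}{|w_n|_n^2}=\frac{\E\langle Z_n,w_n\rangle^2}{2|w_n|_n^2}+o(\Xi_n)=\frac12\sum_{i,i'}\kappa_n(i,i')\pi_n(i)\pi_n(i')+o(\Xi_n),
\]
where $\pi_n(i)=m_n(i)w_n(i)/|w_n|_n$ can be any probability vector.

If the process has the exponential limit, the left side is $1/p_n+o(\Xi_n)$. Taking $\pi_n=e_i$ and then $\pi_n=(e_i+e_{i'})/2$, we find that $\kappa_n(i,i')\sim2/p_n$ for all $i,i'$. Conversely, suppose that $\kappa_n(i,i')\sim\kappa_n(1,1)$ for all $i,i'$. By \eqref{e:up} and the last display, $\kappa_n(1,1)=O(\Xi_n)$. So \eqref{e:sn} holds with $s_n=\kappa_n(1,1)/2$.
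\end{proof}

\appendix
\section{Inequalities for a single brood}

\begin{lem}\label{l:G}
Let $a\in\mathbb{Z}_+^d$, $w\in[0,1]^d$ and $y=\langle a,w\rangle$. Gradients are taken in $w$.

(a) $G(a,w)\ge0$ and $\zero\le\nabla G(a,w)\le a$. The gradient is non-decreasing in $w$ and vanishes at $w=\zero$.

(b) $\langle\nabla G(a,w),w\rangle\le2G(a,w)$, and $G(a,sw)\ge s^2G(a,w)$ for $0\le s\le1$.

(c) $y-1\le G(a,w)\le y$ and $(1-y)Q(a,w)\le G(a,w)\le Q(a,w)$. If $a_i\ge2$, then $G(a,w)\ge w(i)^2$.

\noindent Consequently, $\nabla\psi_k$ is non-negative and non-decreasing, $\psi_k$ satisfies both inequalities in (b), and $\psi_k(w)=o(|w|_{k+1})$ as $w\to\zero$.
\end{lem}

\begin{proof}
Number the children in the brood, and let $w_\nu$ be the component of $w$ that corresponds to the type of child $\nu$. Then
\[
G=\sum_\nu w_\nu-1+\prod_\nu(1-w_\nu),\qquad \frac{\partial G}{\partial w_\nu}=1-\prod_{\nu'\ne\nu}(1-w_{\nu'}).
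\]
This gives (a). The function
\[
g(s)=\frac d{ds}G(a,sw)=\sum_\nu w_\nu\Big(1-\prod_{\nu'\ne\nu}(1-sw_{\nu'})\Big)
\]
is concave on $[0,1]$, and $g(0)=0$. Hence $G(a,w)=\int_0^1g(s)\,ds\ge g(1)/2$, which is the first part of (b). It implies that $G(a,sw)/s^2$ is non-increasing in $s$, which is the second part.

The first pair of bounds in (c) is clear. The second pair follows from the Bonferroni inequalities, because $Q$ is the sum of $w_\nu w_{\nu'}$ over unordered pairs, and the corresponding sum over triples is at most $yQ$. For the last bound, decrease all the $w_\nu$ to zero, except for two children of type $i$.

The statements about $\psi_k$ follow by dominated convergence, since $\nabla G(a,\cdot)\le a$ and the means are finite.
\end{proof}

\section{Examples}

\begin{ex}[Failure of uniform integrability]
Let $d=1$, $Z_0=1$, $\alpha>0$ and $b_k=3+\lfloor k^\alpha\rfloor$. A particle alive at time $k$ has $b_k$ children with probability $b_k^{-2}$, two children with probability $(1-1/b_k)/2$, and none otherwise. Then $\Lambda_n=1$ and $\Xi_n=n$. Assumptions 1--3 hold. For every $\alpha$, both Assumption~4 and the regularity condition (B) of \cite{Ker} fail. Condition \eqref{e:tail} reads
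\[
n\sum_{k<n:\ b_k>\eps n}b_k^{-2}\to0 .
\]
For $\alpha<1$ the sum is eventually empty. For $\alpha>1$ the expression is $O(n^{1/\alpha-1})$. For $\alpha=1$ and $\eps<1$ it tends to $1/\eps-1$. By Theorem~\ref{t:tail}, the process has the exponential limit if and only if $\alpha\ne1$.
\end{ex}

\begin{ex}[Slow mixing]
Let $d=2$ and $Z_0=(1,1)$. Each particle has zero or two children with equal probabilities. Each child of a particle alive at time $k$ independently takes the type opposite to that of its parent with probability $\delta_k\in(0,1/2]$. Then $m_n=(1,1)$ and $\Xi_n=n/2$, and Assumptions 1$^*$ and 2--4 hold. A one-step computation of the conditional variances gives
\[
\E(Z_n(1)+Z_n(2))^2=2n+4,\qquad \E(Z_n(1)-Z_n(2))^2=2\sum_{k=0}^{n-1}\ \prod_{l=k+1}^{n-1}(1-2\delta_l)^2 .
\]
By symmetry and Theorem~\ref{t:mix}, the process has the exponential limit if and only if the second quantity is $o(n)$. This is so whenever $k\delta_k\to\infty$, although Assumption~1 fails if $\delta_k\to0$.

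For $\delta_k=1/(k+4)$, the second quantity is asymptotic to $2n/5$. By Remark~\ref{r:fixed}, \eqref{e:yag} then fails for some constant positive vector $u$. Yet the matrices $A_k$ are positive and weakly ergodic: for each $k$, all entries of $M_{k,n}$ tend to $1/2$.
\end{ex}

\begin{ex}[Condition E4 cannot be omitted]\label{x:e4}
Let $d=1$, $Z_0=1$ and $J_k=4^{k+1}$. A particle alive at time $k$ has $2+J_k$ children with probability $2/J_k$, and two children otherwise. Then $m_k=4^k$. Take $t_n=n/4$. Condition E1 is clear, and E3 holds because $0\le\varphi_{n-1}(1)\le4^{1-n}$. For an admissible sequence with $r=|w_n|_n$,
\[
Y^1_{k,n}\le3r/2\to0,\qquad m_k\,\E Q^1_{k,n}=r^2\big(1/4+O(4^{-k})\big).
\]
So E2 holds by Proposition~\ref{p:lf}. However, the process never dies out.
\end{ex}

\end{document}
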